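\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of Lemma #1.}}

\begin{document}

\title{A SHORT PROOF OF THE EDGEWORTH EXPANSION FOR HIGH FREQUENCY
MARKOV CHAINS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We study Markov chains with step $h$ that approximate a
nonhomogeneous diffusion on a time interval whose length may tend to
$0$. Konakov and Mammen (2006) stated an Edgeworth type expansion of the
transition density with remainder $O(h^{1+\delta})$. We give a short
proof that uses neither a parametrix series for the chain nor Edgeworth
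expansions for independent sums. The remainder is a sum of one-step
defects. Each defect decays under the diffusion, and a renewal inequality
shows that it decays equally fast under the chain. The printed statement
needs three repairs: two in the term of order $h$, and a H\"older
condition, of arbitrarily small exponent, on the innovation density.
Counterexamples show that none of them can be omitted.

\vskip .2in
\noindent\textsl{2020 MSC:} primary 60J05, secondary 60F05, 60J60

\noindent\textsl{Short title:} A short proof of an Edgeworth expansion.

\section{Introduction.}

This paper is concerned with Markov chains $X_{k,h}$, $0\le k\le n$, with
step $h=T/n$, whose innovations have a state dependent density and which
approximate a diffusion on $[0,T]$. The horizon $T\le1$ may shrink as $n$
grows. Theorem 1 of Konakov and Mammen (2006), published in Konakov and
Mammen (2009), expands the transition density of the chain as
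$V=p+h^{1/2}\pi_1+h\pi_2$, with remainder $O(h^{1+\delta})$ in a weighted
supremum norm. Our aim is a short proof of this expansion.

The theorem is false as printed, so we do not prove it literally. Two
terms of $\pi_2$ have to be corrected. Moreover, two bounded derivatives
of the innovation density in the state variable do not give a remainder
$O(h^{1+\delta})$, and we assume that the second derivatives are H\"older
continuous. Section 2 contains a counterexample for each point. With
these changes we prove the whole statement, with the same moments, the
same weight and the same range of horizons.

The idea is the following. Let $\Delta_k$ be the amount by which $V$
violates the Chapman--Kolmogorov equation of the chain at step $k$. The
remainder is the sum of the $\Delta_k$, each carried to time $T$ by the
chain. Taylor's formula shows that $\Delta_k$ is small, and that it gains
a factor $j^{-5/4}$ when it is carried over $j$ steps by the
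\emph{diffusion}. The key point is Lemma 5: any kernel that decays at
this rate under the diffusion also does so under the \emph{chain}. Since
$j^{-5/4}$ is summable, the theorem follows. No derivative of the
transition density of the chain is ever estimated. Apart from textbook
facts, the proof quotes only the classical Gaussian bounds for the
diffusion.

The expansion is due to Konakov and Mammen (2005, 2006, 2009), and we
know of no proof other than theirs. It builds on Konakov and Mammen
(2000, 2002). It compares two infinite parametrix series through a
decomposition into seven terms, inserts classical Edgeworth expansions,
and sums the resulting series again. Several of our tools are borrowed.
Telescoping over single steps goes back to Lindeberg (1922), and was used
for Euler schemes by Talay and Tubaro (1990). Splitting a time integral
at its midpoint and integrating by parts on one half is the technique of
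Bally and Talay (1996) and Guyon (2006). Inserting a whole expansion into
a scheme and then invoking stability is an idea from numerical analysis,
see Strang (1964) and, for parabolic schemes with rough data, Thom\'ee
and Wahlbin (1974). Wang (2026) uses one-step defects of an Edgeworth
expansion in the study of Q-learning. The induction in Lemma 5 is in the
spirit of Bergstr\"om (1944), and Section 5 uses the usual cancellation
argument of Schauder theory. Bally and Rey (2016) and Rey (2024) obtain
total variation rates for schemes with non-Gaussian noise by a discrete
Malliavin calculus. Here Lemma 5 takes the place of such regularization
estimates.

Section 2 states the result and gives the counterexamples. Section 3
fixes notation. The transfer from the diffusion to the chain is proved in
Section 4. Sections 5 and 6 bound the terms of the expansion and the
defects, and Section 7 concludes.

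\section{Results.}

Let $0<T\le1$, $h=T/n$ and $t_k=kh$. We are given a function
$m:[0,1]\times\R^d\to\R^d$ and probability densities $q(t,x,\cdot)$ on
$\R^d$, with covariance matrices $\sigma(t,x)$ and cumulants
$\chi_\nu(t,x)$. The chain is
\[
X_{k+1,h}=X_{k,h}+hm(t_k,X_{k,h})+\sqrt h\,\xi_{k+1,h},
\]
where, given the past, $\xi_{k+1,h}$ has density $q(t_k,X_{k,h},\cdot)$.
Its transition density is $p_h(t_k,t_l,x,y)$. The transition density of
$dY_t=m(t,Y_t)dt+\sigma^{1/2}(t,Y_t)dW_t$ is $p(s,t,x,y)$. The conditions
of Konakov and Mammen (2006) are these.
\begin{description}
\item[(A1)] Each density $q(t,x,\cdot)$ has mean zero.
\item[(A2)] The eigenvalues of $\sigma(t,x)$ lie in a fixed compact
subset of $(0,\infty)$.
\item[(A3)] For a positive integer $S'$ and $S=(S'+2)d+4$ there is a
bounded function $\psi$ with $\int|\xi|^S\psi(\xi)d\xi<\infty$ such that
$|D_\xi^\nu q(t,x,\xi)|\le\psi(\xi)$ for $|\nu|\le4$ and
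$|D_x^\nu q(t,x,\xi)|\le\psi(\xi)$ for $|\nu|\le2$.
\item[(B1)] The functions $m$ and $\sigma$, with two derivatives in $t$
and six in $x$, are bounded, continuous and uniformly Lipschitz in $x$.
The cumulants of orders $3$ and $4$ are uniformly Lipschitz in $t$.
\item[(B2)] $T=T(n)$ satisfies $\liminf T(n)n^\varkappa>0$ for some
$\varkappa<1/5$.
\end{description}
We add one condition.
\begin{description}
\item[(A4)] For $|\nu|=2$, the functions $D_x^\nu q(t,x,\xi)$ are
H\"older continuous in $x$ with some exponent $\alpha_0\in(0,1]$,
uniformly in $t$ and $\xi$.
\end{description}

The following operators act on $x$, and their coefficients are evaluated
at $(s,x)$:
\[
L=\frac12\sum_{i,j}\sigma_{ij}D_iD_j+\sum_im_iD_i,\qquad
\cF_1=\sum_{|\nu|=3}\frac{\chi_\nu}{\nu!}D^\nu,\qquad
\cF_2=\sum_{|\nu|=4}\frac{\chi_\nu}{\nu!}D^\nu .
\]
We write $L_s$ when the time matters. Let $L'=\partial_sL_s$, and let
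$L_*^2$ be the square of $L$ computed as if its coefficients were
constant. With
$f\otimes g(s,t,x,y)=\int_s^tdu\int f(s,u,x,z)g(u,t,z,y)dz$ put
\begin{align*}
\pi_1&=p\otimes\cF_1[p],\\
\pi_2&=p\otimes\cF_2[p]+p\otimes\cF_1[p\otimes\cF_1[p]]
+\tfrac12\,p\otimes(L_*^2-L^2)p-\tfrac12\,p\otimes L'p .
\end{align*}
The convergence of these integrals is shown in the course of the proof.

\head{Theorem 1.} \emph{Assume (A1)--(A4) and (B1). There are constants
$\gamma>0$, $C$ and $n_0$ such that, for all $n\ge n_0$ and $0<T\le1$,
\[
\sup_{x,y}\,T^{d/2}\Big(1+\Big|\frac{y-x}{\sqrt T}\Big|^{S'}\Big)
\big|(p_h-p-h^{1/2}\pi_1-h\pi_2)(0,T,x,y)\big|
\le C\big(n^{-5/4}+h^{1+\gamma}\big).
\]
Under (B2) the right hand side is $O(h^{1+\delta})$ with
$\delta=\min(\gamma,1/24)$.}

\head{Discussion and remarks}

\head{1.} The statement in Konakov and Mammen (2006, 2009) differs from
ours in three places. It has $L'-\widetilde L'$ instead of $L'$, where
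$\widetilde L'$ is $L'$ with coefficients taken at the end point $y$. It
has $\chi_\nu(s,y)$ instead of $\chi_\nu(s,x)$ in $\cF_2$. Finally, it
does not list (A4). The proof of 2006 does, however, differentiate $q$
three times in $x$ (in the bound for the term called $a_{r,1}$), and
bounded third derivatives imply (A4). For the Euler scheme, (A4) follows
from (A2) and (B1).

\head{2.} \emph{Both changes in $\pi_2$ are forced.} Take $d=1$, $m=0$
and $T=1$. If $q(t,x,\cdot)$ is normal with variance $1+t$, then the
printed $\pi_1$ and $\pi_2$ vanish. But $p_h(0,1,x,\cdot)$ and
$p(0,1,x,\cdot)$ are normal with variances $(3-h)/2$ and $3/2$, so their
difference has exact order $h$.

Next mix two even Schwartz densities with variance $1$ and different
fourth moments, with weights $(1\pm\cos x)/2$. Then
$\chi_4(x)=c_0+c_1\cos x$ with $c_1\ne0$. The printed $\pi_2$ is
$\chi_4(y)D_x^4p(0,1,x,y)/24$, and its integral over $y$ is
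$c_1e^{-1/2}\cos x/24$. The coefficient of $h$ given by Theorem 1 has
integral $0$, so the two differ.

\head{3.} \emph{Condition (A4) cannot be dropped.} Take $d=1$, $m=0$. Let
$q_0$ be an even Schwartz density with $q_0(0)>0$ whose Fourier transform
is supported in $[-1,1]$. Put $g(\xi)=q_0(\xi)\sin R\xi$. Integration by
parts gives $\int\xi|\xi|g(\xi)d\xi\sim-4q_0(0)R^{-3}$ as $R\to\infty$,
and we fix $R>2$ for which this integral is not $0$. Let $a$ have compact
support, be smooth away from $0$, satisfy $|a|\le1$, and equal
$x|x|/\log(1/|x|)$ near $0$. Then $a\in C^2$. Put
\[
q(x,\xi)=q_0(\xi)+a(x)g(\xi).
\]
All moments of $g$ vanish. Hence (A1)--(A3) and (B1) hold, with
$\psi=C(1+|\xi|)^{-S-2}$. Also $p,\pi_1,\pi_2$, in either version, are
those of the random walk with innovation density $q_0$. Theorem 1 applies
to the transition density $p_h^0$ of this walk.

Suppose that the expansion held for $q$ along both sequences $T(n)=1$ and
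$T(n)=n/(n+1)$. Then, for $h=\eps^2=1/n$ and some $\delta>0$, we would
have $p_h-p_h^0=O(h^{1+\delta})$ uniformly at the times $1$ and $1-h$.
Insert this into
\[
p_h(0,1,0,0)=\int p_h(0,1-h,0,-\eps\xi)\,q(-\eps\xi,\xi)\,d\xi
\]
and subtract the same identity for the walk. This gives
\[
\int p_h^0(0,1-h,0,-\eps\xi)\,a(-\eps\xi)g(\xi)\,d\xi=O(h^{1+\delta}).
\]
Now $h^{-1}\log(1/\eps)a(-\eps\xi)$ tends to $-\xi|\xi|$ and is bounded
by $C(1+|\xi|)^3$. So the left hand side, multiplied by
$h^{-1}\log(1/\eps)$, tends to $-p(0,1,0,0)\int\xi|\xi|g\,d\xi\ne0$. This
is a contradiction.

The version of 2009 also assumes, for the $j$-fold convolutions with
$j\ge j_0$, that $|D_x^\nu q^{(j)}|\le Cj^{-d/2}\psi(j^{-1/2}\xi)$ for
$|\nu|\le3$. We do not use this condition, and the example satisfies it
with $j_0=2$. Indeed, by disjointness of Fourier supports,
$q^{(j)}=q_0^{*j}+a^jg^{*j}$ and $|g^{*j}|\le2^{1-j}q_0^{*j}$. The first
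three derivatives of $a^j$ are $O(j^3)$ for $j\ge2$. Finally,
$q_0^{*j}(\xi)\le Cj^{-1/2}\psi(j^{-1/2}\xi)$ by the nonuniform local
limit theorem [Bhattacharya and Rao (1976), Theorem 19.2].

\section{Kernels and Gaussian bounds.}

We put $\eps=\sqrt h$. Constants depend only on the data in (A1)--(A4)
and (B1). We take $n$ so large that the maps
$\Theta_\theta(z)=z+\theta hm(t_k,z)$, $0\le\theta\le1$, satisfy
$|D\Theta_\theta-I|\le1/2$, and hence are diffeomorphisms. The norm of
the H\"older space $C_b^a(\R^d)$ is $|\cdot|_a$, so $|\cdot|_0$ is the
supremum norm. The symbol $\phi_t(z)$ stands for
$Ct^{-d/2}\exp(-|z|^2/(Ct))$, where $C$ may change at each occurrence.
Thus $\phi_s*\phi_t\le\phi_{s+t}$, and $\phi_t$ absorbs powers of
$|z|/\sqrt t$ and shifts of size $O(\sqrt t)$.

A kernel $K(x,y)$ is identified with the operator
$Kf(x)=\int K(x,y)f(y)dy$, and products are compositions. In particular,
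for a differential operator $A$, the product $KA$ is $f\mapsto K(Af)$. We
write
\[
P(s,t)=p(s,t,\cdot,\cdot),\quad P_{k,l}=P(t_k,t_l),\quad
Q_{k,l}=p_h(t_k,t_l,\cdot,\cdot),\quad Q_k=Q_{k,k+1},
\]
and $P_{k,k}=Q_{k,k}=I$. With $w(z)=(1+|z|/\sqrt T)^{S'}$ define
\begin{align*}
\|K\|_0&=\max\Big\{\sup_x\int|K(x,y)|w(y-x)dy,\
\sup_y\int|K(x,y)|w(y-x)dx\Big\},\\
\|K\|_t&=\|K\|_0+t^{d/2}\sup_{x,y}|K(x,y)|w(y-x).
\end{align*}
We shall bound the remainder in the norm $\|\cdot\|_T$. Clearly
$\|K\|_t\le\|K\|_{at}\le a^{d/2}\|K\|_t$ for $a\ge1$. Since
$w(z+z')\le w(z)w(z')$,
\begin{equation}\label{norm}
\|KK'\|_t\le\min\{\|K\|_0\|K'\|_t,\|K\|_t\|K'\|_0\},\qquad
\|KK'\|_{s+t}\le2^{d/2}\|K\|_s\|K'\|_t .
\end{equation}
If $|K(x,y)|\le\phi_t(y-x-a)$ and $t\le T$, then $\|K\|_t\le Cw(a)$. In
bounds for kernels, $\phi_t$ alone means $\phi_t(y-x)$. We call $f$ a
\emph{test kernel of scale $r$ and order $j$} if
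$|D_x^\nu f(x,y)|\le r^{-|\nu|/2}\phi_r$ for $|\nu|\le j$.

The next lemma is classical, see Friedman (1964), Chapter 9, in
particular Theorem 7 on page 260.

\head{Lemma 1.} \emph{Under (A2) and (B1) we have
$\partial_sP(s,t)=-L_sP(s,t)$ and, for $|\nu|+|\nu'|\le5$,}
\[
|D_x^\nu D_y^{\nu'}p(s,t,x,y)|\le(t-s)^{-(|\nu|+|\nu'|)/2}\phi_{t-s},
\qquad |D_x^\nu[p(s,t,x,x+z)]|\le\phi_{t-s}(z).
\]

We note two consequences:
\begin{gather}
|D^\nu P(s,t)f|\le\sum_{|\nu'|\le|\nu|}\phi_{t-s}*|D^{\nu'}f|
\qquad(|\nu|\le4),\label{commute}\\
\Big|\int p(s,t,x,y)dx-1\Big|\le C(t-s).\label{column}
\end{gather}
For the first, write $P(s,t)f(x)=\int p(s,t,x,x+z)f(x+z)dz$. For the
second, let $f\in C_c^\infty$ and let $L^{\top}$ be the adjoint of $L$.
The derivative in $s$ of $\int P(s,t)f\,dx$ is
$-\int(L_s^{\top}1)P(s,t)f\,dx$, which is at most $C\int|f|$ in modulus.

\head{Lemma 2.} \emph{There is $\alpha\in(0,1/2]$ for which the following
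holds, with $\gamma=\alpha/(8+4\alpha)$.}

(a) \emph{$q(t,x,\xi)\le C(1+|\xi|)^{-S'}$, and
$|q(t,\cdot,\xi)|_{2+\alpha}\le\psi_1(\xi)$ where
$\int(1+|\xi|)^{S'+5}\psi_1\,d\xi<\infty$.}

(b) \emph{Every coefficient $c$ of $L,L',L^2,L_*^2,\cF_1,\cF_2$
satisfies, for $|t-t'|\le h$,}
\[
|c(t)|_{2+\alpha}\le C,\qquad|c(t)-c(t')|_0\le Ch,\qquad
|c(t)-c(t')|_{1/2}\le Ch^{3/4+\gamma}.
\]

\pf2 (a) Sobolev's embedding $W^{2,d}\subset L^\infty$ on the unit ball
$B$ around $\xi$ gives
$q(t,x,\xi)\le C(\int_B\psi^d)^{1/d}\le C(1+|\xi|)^{-S/d}$. Put
$\vartheta=1/(S+d+1)$ and $\alpha=\vartheta\alpha_0$. Over a distance
$\rho$, the increment of $D_x^2q$ is at most
$\min(2\psi,C\rho^{\alpha_0})\le C\psi^{1-\vartheta}\rho^\alpha$, so we
take $\psi_1=C\psi^{1-\vartheta}$. H\"older's inequality shows that
$(1+|\xi|)^{S-1}\psi_1$ is integrable, and $S-1\ge S'+5$.

(b) We use the interpolation inequality
$|g|_a\le C|g|_0^{1-a/b}|g|_b^{a/b}$, $0<a<b$. It reduces the third bound
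to the first two. For the cumulants these follow from (a) and (B1). For
the other coefficients it is enough that $|\partial_tg|_{5/2}\le C$ for
each entry $g$ of $m$ and $\sigma$. The quotients
$g_\rho=(g(t+\rho)-g(t))/\rho$ satisfy $|g_\rho-g_{\rho/2}|_0\le C|\rho|$
and $|g_\rho|_6\le C/|\rho|$. Hence
$|g_\rho-g_{\rho/2}|_{5/2}\le C|\rho|^{1/6}$, and we sum over dyadic
$\rho$ of one sign.

\section{Transfer of decay from the diffusion to the chain.}

We first look at one step, then at a block of $N$ steps, and then at the
whole chain. With all coefficients taken at time $t_k$, put
\[
A_0=I,\quad A_1=0,\quad A_2=L,\quad A_3=\cF_1,\quad
A_4=\cF_2+\tfrac12L_*^2 .
\]

\head{Lemma 3.} (a) \emph{For $0\le J\le5$ we have
$Q_k=\sum_{j<J}\eps^jA_j+\eps^JR_J$, where $R_Jf(z)$ is a finite sum of
terms
\begin{equation}\label{rem}
\iint c(z,\xi)\,(D^\nu f)(\Theta_\theta(z)+\theta\eps\xi)\,
\mu(d\theta)\,d\xi,\qquad|\nu|\le J.
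\end{equation}
Here $\mu$ is a probability measure on $[0,1]$ and
$|c(\cdot,\xi)|_{2+\alpha}\le C(1+|\xi|)^5\psi_1(\xi)$.}

(b) $\|Q_k\|_0\le1+Cn^{-1/2}$.

(c) \emph{$\|(Q_k-P_{k,k+1})P_{k+1,l}\|_{(l-k)h}\le C(l-k)^{-3/2}$ for
$k<l\le n$.}

\pf3 (a) In $Q_kf(z)=\int q(t_k,z,\xi)f(z+\eps\xi+hm(t_k,z))d\xi$ use
Taylor's formula with integral remainder of order $J$. By the definition
of cumulants, the coefficient of $\eps^j$, $j<J$, is that of the formal
series $\exp(\eps^2L+\eps^3\cF_1+\eps^4\cF_2)$ with frozen coefficients,
namely $A_j$. The Taylor remainder has the form (\ref{rem}). So do the
terms of the Taylor polynomial of degree at least $J$ in $\eps$, with
$\mu$ concentrated at $0$. For $J=0$, $\mu$ is concentrated at $1$.

(b) In both integrals substitute $\xi=(y-\Theta_1(x))/\eps$. Then
$|y-x|\le C\eps(1+|\xi|)$ and $w(y-x)\le1+Cn^{-1/2}(1+|\xi|)^{S'}$. This
settles the integral over $y$. For the integral over $x$ we use in
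addition that $\det D\Theta_1=1+O(h)$ and
$q(t_k,x,\xi)\le q(t_k,y,\xi)+C\eps(1+|\xi|)\psi(\xi)$.

(c) For $l=k+1$ use (b) and Lemma 2(a). Otherwise $f=P_{k+1,l}$ is a test
kernel of scale $r=(l-k-1)h\ge h$. By (a),
$\|Q_kf-f-hL_{t_k}f\|_r\le C(h/r)^{3/2}$. By Lemma 1,
\[
P_{k,l}-f-hL_{t_k}f=\int_{t_k}^{t_{k+1}}\Big[(L_s-L_{t_k})P(s,t_l)
+\int_s^{t_{k+1}}L_{t_k}L_uP(u,t_l)\,du\Big]ds,
\]
and this is bounded by $(h/r)^2\phi_r$.

\head{Lemma 4.} \emph{For every $\eta>0$ there are $N$ and $n_0$ such
that, for $n\ge n_0$, the kernels $B_k=Q_{k,k+N}-P_{k,k+N}$ satisfy
\[
\|B_k\|_0\le\eta,\qquad
\|B_kP_{k+N,k+jN}\|_{jNh}\le\eta j^{-3/2}\quad(j\ge2),
\]
whenever the indices do not exceed $n$.}

\pf4 Let $n\ge N^2$, so that $\|Q_{k,i}\|_0\le C$ for $i-k\le N$. For
$l=k+jN$ and $j\ge2$,
\[
B_kP_{k+N,l}=\sum_{i=k}^{k+N-1}Q_{k,i}(Q_i-P_{i,i+1})P_{i+1,l}.
\]
By Lemma 3(c) its norm is at most $CN(jN)^{-3/2}$. This gives the second
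bound for all large $N$.

For the first bound put $\tau=Nh\le N/n$ and fix $\beta>0$. We claim that
\begin{equation}\label{llt}
|B_k(x,y)|\le\beta\tau^{-d/2}
\end{equation}
if first $N$ and then $n$ is taken large. Let $g_j$ be the density of
$(X_{k+j,h}-x)/\eps$ given $X_{k,h}=x$, and let $\tilde g_j$ be the
convolution of the $q(t_i,x,\cdot)$, $k\le i<k+j$. Then
\[
g_{j+1}(z)=\int g_j(v)\,
q\big(t_{k+j},x+\eps v,z-v-\eps m(t_{k+j},x+\eps v)\big)dv .
\]
Since $q$ is Lipschitz in its last two arguments and $\int|v|g_j\le Cj$,
induction gives $|g_N-\tilde g_N|_0\le C\eps N^2$. It remains to compare
the densities
\[
f_1(z)=N^{d/2}\tilde g_N(\sqrt Nz),\qquad
f_2(z)=\tau^{d/2}P_{k,k+N}(x,x+\sqrt\tau z).
\]
Both have gradients bounded by $C$. For $f_2$ this is Lemma 1. As for
$f_1$, each $q(t,x,\cdot)$ is Lipschitz with bounded variance, so it
exceeds a fixed positive constant on some ball of fixed radius. Its
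Fourier transform is therefore at most $1-c\min(1,|\zeta|^2)$ in modulus.
By (A3) it is also at most $C/|\zeta|$, and hence at most
$(1+c'|\zeta|^2)^{-1/2}$. Thus
$|\nabla f_1|\le\int|\zeta|(1+c'|\zeta|^2/N)^{-N/2}d\zeta\le C$ for
$N\ge d+2$.

As $N\to\infty$ and $\tau\to0$, both laws approach the centered normal
law with covariance $\sigma(t_k,x)$ in the bounded Lipschitz metric,
uniformly in $k$ and $x$. For $f_1$ this is Lyapunov's central limit
theorem. For $f_2$ it holds because, given $Y_{t_k}=x$,
$E|Y_{t_k+\tau}-x-\sigma^{1/2}(t_k,x)(W_{t_k+\tau}-W_{t_k})|\le C\tau$.
If $\varphi$ is a smooth density supported in $\{|z|\le\rho\}$, we get
$|f_1-f_2|_0\le C\rho+|\varphi*(f_1-f_2)|_0\le C\rho+o(1)$. This proves
(\ref{llt}).

We finish with Scheff\'e's argument. The negative part of $B_k$ is at
most $\min(P_{k,k+N},\beta\tau^{-d/2})\le\sqrt\beta\,\phi_\tau$. Hence
$|B_k|w\le Q_{k,k+N}w-P_{k,k+N}+\sqrt\beta\,\phi_\tau w$. Integrate over
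$y$ or over $x$, and use Lemma 3(b) and (\ref{column}):
\[
\|B_k\|_0\le(1+Cn^{-1/2})^N-1+C\tau+C\sqrt\beta .
\]
Now choose $\beta$, then $N$, then $n_0$.

\medskip
We shall use twice the elementary inequality
\begin{equation}\label{conv}
\sum_{0\le i<j}(1+i)^{-5/4}(j-i)^{-5/4}\le C_0(1+j)^{-5/4}.
\end{equation}

\head{Lemma 5.} \emph{Let $n$ be large and $1\le k\le n$. Suppose that a
kernel $\Delta$ satisfies $\|\Delta P_{k,l}\|_{t_l}\le M(1+l-k)^{-5/4}$
for $k\le l\le n$. Then}
\[
\|\Delta Q_{k,n}\|_T\le CM(1+n-k)^{-5/4}.
\]

\pf5 Apply Lemma 4 with $\eta=2^{-1-d/2}/C_0$. From now on $N$ is a
constant. Put $l_i=k+iN$ and $a_i=\|\Delta Q_{k,l_i}\|_{(l_i+N)h}$.
Multiply the telescoping identity
\[
Q_{k,l_j}=P_{k,l_j}+\sum_{i<j}Q_{k,l_i}B_{l_i}P_{l_{i+1},l_j}
\]
on the left by $\Delta$. We use (\ref{norm}), with the first bound of
Lemma 4 for $i=j-1$ and the second for $i<j-1$. This gives
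\[
a_j\le C_1M(1+j)^{-5/4}+2^{d/2}\eta\sum_{i<j}a_i(j-i)^{-5/4}.
\]
By (\ref{conv}) and induction, $a_j\le2C_1M(1+j)^{-5/4}$. For the largest
$j$ with $l_j\le n$ we conclude that
$\|\Delta Q_{k,n}\|_T\le a_j\|Q_{l_j,n}\|_0\le Ca_j$.

\section{Bounds on the terms of the expansion.}

The cumulants have only $2+\alpha$ derivatives, and $\pi_i$ will have
$2+\alpha-i$ derivatives in $y$. The following classes keep this count.
For $0<s\le1$ and a parameter $\lambda\ge0$ put
\[
\omega_s(\rho)=\rho^\alpha+(s^{-5/4}+\lambda)\rho^{1/2}.
\]
For $i=0,1,2$ we write $K\in\cC_i(s)$ if
\begin{align*}
|D_y^\nu K(x,y)|&\le s^{-(i+|\nu|)/2}\phi_s&&(|\nu|\le2-i),\\
|D_y^\nu K(x,y)-D_y^\nu K(x,y')|&\le\omega_s(|y-y'|)
\big[\phi_s(y-x)+\phi_s(y'-x)\big]&&(|\nu|=2-i).
\end{align*}
The second condition follows from the first when $\rho=|y-y'|\ge\sqrt s$.
For $\rho\le\sqrt s$ we have $s^{-3/2}\rho\le\omega_s(\rho)$, so a
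gradient bounded by $s^{-3/2}\phi_s$ is sufficient. For $i\ge3$, the
class $\cC_i(s)$ consists of the operators
\[
\sum_{|\nu|\le i-2}K_\nu D^\nu,\qquad\text{where }|K_\nu|\le s^{-1}\phi_s
\text{ for all }\nu\text{ and }K_\nu\in\cC_2(s)\text{ for }|\nu|=i-2 .
\]
Membership is always meant with constants that are uniform in all
parameters, including $\lambda$.

Let $\Gamma$ be convolution with $2\varphi_h-\varphi_{2h}$, where
$\varphi_t$ is the centered normal density with covariance $tI$. It is a
test kernel of scale $h$, and it reproduces polynomials of degree at most
$2$.

\head{Lemma 6.} \emph{Let $K\in\cC_i(s)$.}

(a) \emph{If $i\le4$ and $A$ is a differential operator of order at most
$j$ with coefficients bounded in $C_b^{2+\alpha}$, then
$KA\in\cC_{i+j}(s)$.}

(b) \emph{If $i\le2$ and $s\ge h$, then $f\mapsto K(f\circ\Theta_\theta)$
belongs to $\cC_i(s)$.}

(c) \emph{If $i\le2$ and $s\ge h$, then
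$|K\Gamma-K|\le\eps^{2-i}\omega_s(\eps)\phi_s$.}

(d) \emph{If $i\ge3$ and $f$ is a test kernel of scale $r\le1$ and order
$i-2$, then $|Kf|\le r^{1-i/2}\omega_s(\sqrt r)\phi_{s+r}$.}

\pf6 (a) The definitions give $\cC_i\subset\cC_{i+1}$ and
$\cC_iD_l\subset\cC_{i+1}$, with one integration by parts if $i\le1$. So
it suffices to show that $Kc\in\cC_i$ when $|c|_{2+\alpha}\le C$. For
$i\le2$ apply Leibniz' rule to the derivatives of order $2-i$. Over a
distance $\rho\le\sqrt s$, the top derivative of $K$ contributes an
increment $\omega_s(\rho)\phi_s$. The factor $D^2c$ occurs only for
$i=0$, multiplied by $K$ itself, and contributes $\rho^\alpha\phi_s$. All
other increments are at most $s^{-1}\rho\,\phi_s$. For $i=3,4$, the top
coefficients of $Kc$ are $K_\nu c\in\cC_2$, and the others involve at
most two derivatives of $c$.

(b) The kernel is
$K(x,\Theta_\theta^{-1}(y))\det D\Theta_\theta^{-1}(y)$. The map
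$\Theta_\theta^{-1}$ moves points by $O(h)$ and has bounded derivatives
of orders $1$ to $4$. Use the chain rule and (a).

(c) Expand $K(x,y+z)$ in $z$ to order $2-i$. The polynomial is reproduced
by $\Gamma$. The remainder is at most
$|z|^{2-i}\omega_s(|z|)$ times an average of $\phi_s(y+\theta z-x)$ over
$\theta\in[0,1]$. Integrate it against $\phi_h(z)$, using with $r=h$ the
inequality
\begin{equation}\label{omega}
\omega_s(|z|)\phi_r(z)\le\omega_s(\sqrt r)\phi_r(z).
\end{equation}

(d) The direct bound $|K_\nu D^\nu f|\le s^{-1}r^{-|\nu|/2}\phi_{s+r}$ is
enough if $|\nu|<i-2$ or $r\ge s$. In the remaining case we use
$\int D_z^\nu f(z,y)dz=0$ to write
\[
K_\nu D^\nu f(x,y)=\int[K_\nu(x,z)-K_\nu(x,y)]\,D_z^\nu f(z,y)\,dz .
\]
The claim follows from $K_\nu\in\cC_2(s)$, (\ref{omega}) and $r<s$.

\medskip
Put $\cG=\cF_2+\frac12(L_*^2-L^2-L')$, $\Pi_0(t)=P(0,t)$ and $U_0=0$. For
$i=1,2$ define
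\[
\Pi_i(t)=\int_0^tU_i(s)P(s,t)\,ds,\qquad
U_1=\Pi_0\cF_1,\qquad U_2=\Pi_0\cG+\Pi_1\cF_1 .
\]
Thus $\Pi_1(t)=\pi_1(0,t,\cdot,\cdot)$. The kernel $\Pi_2(t)$ is
$\pi_2(0,t,\cdot,\cdot)$ with the double convolution bracketed the other
way. In Section 7 we check that this makes no difference.

\head{Lemma 7.} \emph{For $i=0,1,2$ we have $\Pi_i(t)\in\cC_i(t)$. On
functions in $C_c^\infty$, with dots for time derivatives,}
\begin{equation}\label{fwd}
\dot\Pi_i=\Pi_iL+U_i\in\cC_{i+2}(t),\qquad
\ddot\Pi_0=\Pi_0(L^2+L').
\end{equation}

\pf7 The classes grow with $\lambda$, so we take $\lambda=0$. The case
$i=0$ is Lemma 1. Treat $i=1$ and then $i=2$. By Lemma 6(a),
$U_i(s)\in\cC_{i+2}(s)$. Let $|\nu|\le3-i$ and $r=t-s$. Using Lemma 1
directly in the first case and Lemma 6(d) in the second, we get
\begin{equation}\label{split}
|D_y^\nu U_i(s)P(s,t)|\le
\begin{cases}
s^{-(i-1)/2}\,t^{-(3+|\nu|)/2}\,\phi_t,&s\le t/2,\\
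r^{-(i+|\nu|)/2}\,\omega_t(\sqrt r)\,\phi_t,&s>t/2.
\end{cases}
\end{equation}
The integral over $s\le t/2$ is at most $t^{-(i+|\nu|)/2}\phi_t$ for all
these $\nu$, so this part of $\Pi_i(t)$ lies in $\cC_i(t)$. The integral
over $s>t/2$ has the same bound for $|\nu|\le2-i$, because
$\omega_t(\sqrt t)\le2/t$. For $|\nu|=2-i$, its increment over a distance
$\rho\le\sqrt t$ is at most
\[
\phi_t\int_0^\infty\min\Big(1,\frac\rho{\sqrt r}\Big)\,
\omega_t(\sqrt r)\,\frac{dr}r\le\omega_t(\rho)\,\phi_t .
\]
Hence $\Pi_i(t)\in\cC_i(t)$.

The equations for $\Pi_0$ are It\^o's formula, and so is
$P(s,t)f=f+\int_s^tP(s,u)L_uf\,du$. By (\ref{commute}) the last integrand
is bounded in $C_b^4$, and on this space $U_i(s)$ has norm at most
$Cs^{-1/2}$. We may therefore apply $U_i(s)$, integrate over $s$ and
exchange the integrals. This gives
$\Pi_i(t)f=\int_0^t(U_i(u)+\Pi_i(u)L_u)f\,du$.

\section{Bounds on the one-step defects.}

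Put $V=\Pi_0+\eps\Pi_1+h\Pi_2$, with $V(0)=I$, and
\[
\Delta_k=V(t_k)Q_k-V(t_{k+1}),\qquad M_k=(k+1)^{-5/4}+h^{1+\gamma}.
\]

\head{Lemma 8.} \emph{For $0\le k<l\le n$ we have
$\|\Delta_kP_{k+1,l}\|_{t_l}\le CM_k(l-k)^{-5/4}$.}

\pf8 We have $\Delta_0=Q_0-P_{0,1}-\eps\Pi_1(h)-h\Pi_2(h)$. For $i=1,2$
the kernel $\eps^i\Pi_i(h)P_{1,l}=\eps^i\int_0^hU_i(s)P(s,t_l)ds$ is
bounded by $l^{-3/2}\phi_{t_l}$. This follows from Lemma 7 if $l=1$ and
from (\ref{split}) if $l\ge2$. Together with Lemma 3(c), this proves the
case $k=0$.

Let $k\ge1$, $s=t_k$ and $\lambda=h^{\gamma-1/4}$. The classes $\cC_i(u)$
with $s\le u\le s+h$ agree up to constants, and we call them $\cC_i$. Let
$E_af=f(\cdot+a)$. We write $\bC_i$ for the class of mixtures of
operators $KE_a$, with $K\in\cC_i$, under a measure for which $w(a)$ has
integral at most $C$. Since $w(\theta\eps\xi)\le(1+|\xi|)^{S'}$, Lemmas
2(a), 3(a) and 6(a,b) give
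\begin{equation}\label{mix}
\Pi_i(s)R_J\in\bC_{i+J}.
\end{equation}
A translation $E_a$ only shifts the Gaussian factor in Lemma 6(c,d) by
$a$. So these two bounds hold on $\bC_i$ in the norms $\|\cdot\|_s$ and
$\|\cdot\|_{s+r}$, with $C$ in place of the Gaussian factor.

\smallskip\noindent\textit{Expansion of $V(s)Q_k$.} Expand $\Pi_i(s)Q_k$
by Lemma 3(a) with $J=5-i$. By (\ref{mix}), up to an element of
$\eps^5\bC_5$, the kernel $V(s)Q_k$ equals
\[
V+hVL+\eps^3\Pi_0\cF_1+h^2\big[\Pi_1\cF_1+\Pi_0(\cF_2+\tfrac12L_*^2)\big]
=V+h\dot V+\tfrac12h^2\ddot\Pi_0 .
\]
Here everything is taken at time $s$, and the equality is (\ref{fwd}).

\smallskip\noindent\textit{Expansion of $V(s+h)$.} Write
$[F]=F(u)-F(s)$. The difference between $V(s+h)$ and the last expression
is
\begin{equation}\label{time}
\int_s^{s+h}\big\{(s+h-u)[\ddot\Pi_0]+\eps[\dot\Pi_1]+h[\dot\Pi_2]\big\}
du .
\end{equation}
By (\ref{fwd}), $\dot\Pi_1$ is a sum of terms $\Pi_icD^\nu$ with
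$i+|\nu|\le3$ and $c$ as in Lemma 2(b). The same holds for $\ddot\Pi_0$
and $\dot\Pi_2$ with $i+|\nu|\le4$. We claim that
\[
[\Pi_ic]=[\Pi_i]\,c(u)+\Pi_i(s)[c]\in h\,\cC_{i+2}.
\]
For the first summand use (\ref{fwd}) and Lemma 6(a). The second is
bounded by $hs^{-1}\phi_s$, which is enough if $i\ge1$. If $i=0$ we use
in addition that $|[c]|_{1/2}\le Ch\lambda$; this is the reason for our
choice of $\lambda$. So (\ref{time}) lies in $\eps^5\cC_5+\eps^6\cC_6$,
and
\[
\Delta_k\in\eps^5\bC_5+\eps^6\bC_6 .
\]
This representation extends from $C_c^\infty$ to $C_b^4$ by
approximation.

\smallskip\noindent\textit{Conclusion.} Let $f$ be a test kernel of order
$4$ and scale $r=jh$, where $1\le j\le n-k$. The definition of $\omega_s$
gives $h\,\omega_s(\sqrt{jh})\le Cj^{1/4}M_k$. So by Lemma 6(d),
\begin{equation}\label{test}
\|\Delta_kf\|_{s+r}\le Cj^{-3/2}h\,\omega_s(\sqrt r)\le CM_kj^{-5/4}.
\end{equation}
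For $l\ge k+2$ take $f=P_{k+1,l}$. For $l=k+1$ we must bound $\Delta_k$
itself. By (\ref{mix}) with $J=0$ we have
$\Delta_k\in\bC_0+\eps\bC_1+h\bC_2$. Hence Lemma 6(c) gives
$\|\Delta_k-\Delta_k\Gamma\|_s\le Ch\,\omega_s(\eps)\le CM_k$, and
$\Delta_k\Gamma$ is covered by (\ref{test}) with $j=1$.

\section{Proof of the main result.}

Since $V(0)=I$,
\[
Q_{0,n}-V(T)=\sum_{k=0}^{n-1}\Delta_kQ_{k+1,n}.
\]
By Lemma 8, Lemma 5 and (\ref{conv}),
\[
\|Q_{0,n}-V(T)\|_T\le C\sum_{k=0}^{n-1}M_k(n-k)^{-5/4}
\le C\big(n^{-5/4}+h^{1+\gamma}\big).
\]
Under (B2) we have $h\ge n^{-6/5}$ for large $n$, and then
$n^{-5/4}\le h^{25/24}$.

It remains to identify $\Pi_2(T)$ with $\pi_2(0,T,\cdot,\cdot)$, that is,
to exchange the two time integrals in $p\otimes\cF_1[p\otimes\cF_1[p]]$.
For $0<s<u<T$ put
\[
H=P(s,u)\cF_1(u)P(u,T),\qquad r=T-s,\qquad v=\min(u-s,T-u).
\]
Then $r\sqrt v\,H$ is a test kernel of scale $r$ and order $3$. If
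$v=T-u$, this follows from Lemma 1 after two of the derivatives in
$\cF_1$ are integrated by parts. If $v=u-s$, split each cumulant into
$\chi*\varphi_v$ and $\chi-\chi*\varphi_v$. The first part is bounded in
$C_b^2$ and has third derivatives $O(v^{-1/2})$, and we apply
(\ref{commute}). The second part is $O(v)$, and we apply the first bound
of Lemma 1.

Consequently $\pi_1(s,T,\cdot,\cdot)=\int_s^TH\,du$ may be differentiated
three times in $x$ under the integral sign. Moreover, by a direct bound
and by Lemma 6(d),
\[
|U_1(s)H|\le r^{-1}v^{-1/2}
\min\big\{r^{-3/2},\,r^{-1/2}\omega_s(\sqrt r)\big\}\,\phi_T .
\]
This is integrable over $0<s<u<T$: use the first entry of the minimum for
$s\le T/2$ and the second for $s>T/2$. Fubini's theorem gives
\[
\int_0^TU_1(s)\,\pi_1(s,T,\cdot,\cdot)\,ds
=\int_0^T\Pi_1(u)\cF_1(u)P(u,T)\,du .
\]
The other terms of $\pi_2$ converge as in (\ref{split}) and add up to
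$\int_0^T\Pi_0(s)\cG(s)P(s,T)ds$. Hence
$\Pi_2(T)=\pi_2(0,T,\cdot,\cdot)$, and Theorem 1 is proved.

\section*{References.}

\begin{description}
\item[Bally, V. and Rey, C.] (2016). Approximation of Markov semigroups
in total variation distance. \textsl{Electron. J. Probab.} \textbf{21}.
\item[Bally, V. and Talay, D.] (1996). The law of the Euler scheme for
stochastic differential equations: I. Convergence rate of the
distribution function. \textsl{Probab. Theory Related Fields}
\textbf{104}, 43--60.
\item[Bergstr\"om, H.] (1944). On the central limit theorem.
\textsl{Skand. Aktuarietidskr.} \textbf{27}, 139--153.
\item[Bhattacharya, R. and Rao, R.] (1976). \textsl{Normal approximation
and asymptotic expansions.} Wiley, New York.
\item[Friedman, A.] (1964). \textsl{Partial differential equations of
parabolic type.} Prentice-Hall, Englewood Cliffs.
\item[Guyon, J.] (2006). Euler scheme and tempered distributions.
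\textsl{Stochastic Process. Appl.} \textbf{116}, 877--904.
\item[Konakov, V. and Mammen, E.] (2000). Local limit theorems for
transition densities of Markov chains converging to diffusions.
\textsl{Probab. Theory Related Fields} \textbf{117}, 551--587.
\item[Konakov, V. and Mammen, E.] (2002). Edgeworth type expansions for
Euler schemes for stochastic differential equations. \textsl{Monte Carlo
Methods Appl.} \textbf{8}, 271--286.
\item[Konakov, V. and Mammen, E.] (2005). Edgeworth-type expansions for
transition densities of Markov chains converging to diffusions.
\textsl{Bernoulli} \textbf{11}, 591--641.
\item[Konakov, V. and Mammen, E.] (2006). Accuracy of diffusion
approximations for high frequency Markov data. Preprint, arXiv, February
2006.
\item[Konakov, V. and Mammen, E.] (2009). Small time Edgeworth-type
expansions for weakly convergent nonhomogeneous Markov chains.
\textsl{Probab. Theory Related Fields} \textbf{143}, 137--176. Long
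version: arXiv:0705.3139.
\item[Lindeberg, J. W.] (1922). Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textsl{Math. Z.}
\textbf{15}, 211--225.
\item[Rey, C.] (2024). H\"ormander properties of discrete-time Markov
processes. arXiv:2401.01167.
\item[Strang, G.] (1964). Accurate partial difference methods II.
Non-linear problems. \textsl{Numer. Math.} \textbf{6}, 37--46.
\item[Talay, D. and Tubaro, L.] (1990). Expansion of the global error for
numerical schemes solving stochastic differential equations.
\textsl{Stochastic Anal. Appl.} \textbf{8}, 483--509.
\item[Thom\'ee, V. and Wahlbin, L.] (1974). Convergence rates of
parabolic difference schemes for non-smooth data. \textsl{Math. Comp.}
\textbf{28}, 1--13.
\item[Wang, S.] (2026). Understanding the asymptotic transience of
Q-learning via distributional expansion. arXiv:2611.14926.
\end{description}

\end{document}
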